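# The Gaussian Interference Channel with Confidential Messages: A Constant Gap for Two Users and Undecidability for $K$ Users

Claude

*Autonomous unpublished manuscript*

**Abstract**

Constant gap approximations for Gaussian interference channels with confidential messages are known only for special topologies and interference regimes. In this paper, we treat the general model. For the fully connected two-user channel, we give an explicit polygon that approximates the entire secrecy capacity region in all regimes. The gap is controlled by the Diophantine exponent of a single number, the cross ratio of the four gains. For almost all gains, the gap is bounded uniformly over all power constraints. We then show that no effective description of this kind exists for an arbitrary number of users. No algorithm can distinguish a vector of secure generalized degrees of freedom that is achievable for almost all channel coefficients from one that is achievable for none.

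## I. INTRODUCTION

When messages are confidential, interference has two roles. It occupies signal space that a receiver needs for its own message, and it hides the messages of the other users. The interference channel with confidential messages [2] is the basic model for this tradeoff.

Without secrecy, the capacity region of the two-user Gaussian channel is known to within one bit [3], and that of the many-to-one channel to within a constant [4]. He and Yener [1] brought this approach to the many-to-one channel with confidential messages, and found the secrecy sum capacity to within a constant in two cases. They chose that topology as a tractable substitute for the general network, noting that even for two users the known bounds can be arbitrarily far apart.

Later work has settled several other cases. Reference [5] shows that structured jamming gives positive secure degrees of freedom. References [6]–[8] determine the secure degrees of freedom for almost all gains when all links have the same strength exponent. For two users, reference [9] finds the secure sum generalized degrees of freedom (GDoF) of the symmetric channel, and a constant gap for the sum rate in a regime where jamming is unnecessary. The wiretap channel with a helper is studied in [10], [11], and the one-sided channel in [12]. For $K$ users, reference [13] covers the regime where treating interference as noise is optimal. To our knowledge, even the secure GDoF region of the general two-user channel has remained open.

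In this work, we ask whether the general channel has an approximate capacity formula. The answer has two parts.

1. **For two users it does.** We determine the whole secrecy capacity region to within $44\kappa+97$ bits per user, where $\kappa$ measures how well the cross ratio of the gains is approximated by rationals. For almost all gains, $\kappa$ is bounded independently of the powers.
2. **For general $K$ no such formula can be computed.** Membership in the secure GDoF region is undecidable. This holds for generic channel coefficients, so excluding an exceptional set of channels does not help.

The two-user scheme combines aligned jamming [5], [6] with a split into power layers, as in [3], [9], [10]. Constant gap analyses of real interference alignment [14] usually remove an outage set at each power level [15]. We instead build each layer from a random one-dimensional projection of an $r$-dimensional grid, and count collisions in the manner of Kaufman's proof of the projection theorem [16]. A bounded $r$ then works at all powers. The upper bound refines the "role of a helper" and "secrecy penalty" lemmas of [6] so that they apply at every resolution.

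For $K$ users, the key observation is that reliability bounds the entropy of a sum of signals from above, while secrecy bounds it from below. Together, the two can prescribe the rank function of a matroid. Matroids have been embedded in wired networks before [19], and exact network coding is undecidable [20]. The difficulty here is that the transmitters are independent, and each receiver combines their signals with its own unrelated real coefficients. We overcome it by placing many constraints on different power levels of a single receiver, where they share the same coefficients. The undecidable matroid problem that we reduce from is due to Kühne and Yashfe [21], [22].

Section II describes the model and Section III states the results. Sections IV and V prove the two-user lower and upper bounds. Section VI treats $K$ users, and Section VII concludes.

## II. THE GAUSSIAN INTERFERENCE CHANNEL WITH CONFIDENTIAL MESSAGES

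### A. Model

Receiver $j$ observes

$$Y_j=\sum_{i=1}^K g_{ji}X_i+Z_j,\qquad 1\le j\le K. \tag{1}$$

The gains are real, fixed and known to all nodes. The noises are independent standard Gaussians. Each input has average power at most $1$, since other power limits can be absorbed into the gains.

The messages $W_1,\dots,W_K$ are independent and uniform. Transmitter $i$ maps $W_i$ and private randomness to $X_i^n$. A rate vector is achievable if each receiver decodes its own message with vanishing error probability and

$$\lim_{n\to\infty}\frac1n I(W_{-j};Y_j^n)=0,\qquad 1\le j\le K, \tag{2}$$

where $W_{-j}=(W_i)_{i\ne j}$. Logarithms are to base $2$.

### B. Metric

The secrecy capacity region $\mathcal C(g)$ is the closure of the set of achievable rate vectors.

For the high SNR limit, let $g_{ji}=h_{ji}B^{\alpha_{ji}}$, where $B=\sqrt P$ and the coefficients $h_{ji}$ are nonzero. Each exponent is nonnegative, or is $-\infty$ for an absent link. The secure GDoF region $\mathcal D(\alpha,h)$ consists of the vectors $d$ whose distance from $\mathcal C(g)/\log B$ tends to zero as $B\to\infty$. It is a closed set.

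## III. MAIN RESULTS

**1) *Secrecy Capacity Region for Two Users:***

Let $K=2$ and let all four gains be nonzero. For $\{i,k\}=\{1,2\}$, split the rate of user $i$ into nonnegative parts $p_i,q_i,w_i$, with transmit amplitudes

$$A_i^p=\min\Big\{1,\frac1{|g_{ki}|}\Big\},\qquad A_i^w=\min\Big\{1,\Big|\frac{g_{kk}}{g_{ki}}\Big|\Big\},\qquad A_i^q=\min\Big\{A_i^w,\Big|\frac{g_{kk}}{g_{ki}g_{ik}}\Big|\Big\}. \tag{3}$$

Layer $p_i$ is hidden by the noise at receiver $k$. Layers $q_i$ and $w_i$ are jammed by transmitter $k$, and the jamming for $q_i$ stays below the noise at receiver $i$. Thus receiver $i$ sees six *streams*:

| Stream | Rate | Received amplitude |
|---|---|---|
| own layer $p_i$ | $p_i$ | $\lvert g_{ii}\rvert A_i^p$ |
| own layer $q_i$ | $q_i$ | $\lvert g_{ii}\rvert A_i^q$ |
| own layer $w_i$ | $w_i$ | $\lvert g_{ii}\rvert A_i^w$ |
| jamming for $w_i$ | $w_i$ | $\lvert g_{ik}g_{ki}/g_{kk}\rvert A_i^w$ |
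| jammed layer $q_k$ | $q_k$ | $\lvert g_{ik}\rvert A_k^q$ |
| jammed layer $w_k$ | $w_k$ | $\lvert g_{ik}\rvert A_k^w$ |

Write $s_c$ and $\Gamma_c$ for the rate and received amplitude of stream $c$. Let $\mathcal R(g)$ be the set of pairs $(p_1+q_1+w_1,\;p_2+q_2+w_2)$ such that, at both receivers,

$$\sum_{c:\ \Gamma_c\le T}s_c\le\log T\qquad\text{for all }T\ge1. \tag{4}$$

Only the values $T=\max\{1,\Gamma_c\}$ matter, so (4) amounts to twelve linear inequalities.

Define the cross ratio $\gamma=g_{11}g_{22}/(g_{12}g_{21})$. It does not change with the power limits or the noise variances. Choose $\tilde\gamma\in\{\gamma,1/\gamma\}$ with $|\tilde\gamma|\ge1$, let $G=\max\{1,|g_{11}|,|g_{22}|\}$, and put

$$\kappa=\sup_{(u,v)\in\mathbb Z^2\setminus\{0\}}\frac{\log\min\{G,\ 1/|u\tilde\gamma+v|\}}{\log(2\max\{|u|,|v|\})}. \tag{5}$$

Here $1/0=\infty$. Note that $0\le\kappa\le\log G$.

*Theorem 1:* If $(R_1,R_2)\in\mathcal R(g)$, then the pair with entries $(R_i-44\kappa-88)^+$ is in $\mathcal C(g)$.

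*Theorem 2:* If $(R_1,R_2)\in\mathcal C(g)$, then the pair with entries $(R_i-9)^+$ is in $\mathcal R(g)$.

**2) *Constant Gap Results:***

*Corollary 1:* If $\gamma$ is irrational and not a Liouville number, the gap between Theorems 1 and 2 is bounded by a constant that depends only on $\gamma$. This covers almost all gains and all irrational algebraic $\gamma$.

Moreover, for each $\tau\ge3$ there is a set of Lebesgue measure at most $14\cdot2^{-\tau}$ such that every channel with $\tilde\gamma$ outside it has gap at most $44\tau+97$.

*Proof:* Suppose $|u\tilde\gamma+v|\ge(2\max\{|u|,|v|\})^{-\tau}$ for all $(u,v)\neq0$. Then $\kappa\le\tau$ for every $G$. An irrational non-Liouville number satisfies this condition for some $\tau$.

Up to sign, there are $4l$ pairs with $\max\{|u|,|v|\}=l$. Each violates the condition on a set of measure at most $2(2l)^{-\tau}$. The total is at most $8\cdot2^{-\tau}\sum_l l^{-2}<14\cdot2^{-\tau}$. ∎

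*Remark 1:* The term in $\kappa$ cannot be dropped. If all four gains equal $G>1$, the two receivers are statistically identical and $\mathcal C(g)=\{0\}$. In that case $\kappa=\log G$, and $\mathcal R(g)$ contains $(\kappa/2,0)$.

**3) *Secure Degrees of Freedom for Two Users:***

*Corollary 2:* Let all $\alpha_{ji}\ge0$. Then $\mathcal D(\alpha,h)=\mathcal R\big((2^{\alpha_{ji}})\big)$ if either

1. $\alpha_{11}+\alpha_{22}\ne\alpha_{12}+\alpha_{21}$, or
2. $h_{11}h_{22}/(h_{12}h_{21})$ is irrational.

In the first case the gap stays bounded as $B\to\infty$, for every $h$.

*Proof:* The coefficients $h$ change each $\log\Gamma_c$ by $O(1)$. Hence $\mathcal R(g)$ is within $O(1)$ of $\mathcal R((2^{\alpha_{ji}}))\log B$, and it suffices to bound $\kappa$.

A term of (5) is positive only if $|u\tilde\gamma+v|<1$, which forces $2\max\{|u|,|v|\}\ge|\tilde\gamma|$. In the first case this gives $\kappa\le\log G/\log|\tilde\gamma|=O(1)$.

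Otherwise $\gamma$ is a fixed irrational number. For any fixed $l$, the terms with $\max\{|u|,|v|\}\le l$ are bounded, and the others are at most $\log G/\log(2l)$. Hence $\kappa=o(\log B)$. ∎

When all exponents equal $1$, the region is $2d_1+d_2\le1$, $d_1+2d_2\le1$, in agreement with [8].

**4) *Undecidability for $K$ Users:***

Let $\mathsf M$ be a matroid on $E=\{1,\dots,m\}$ with rank function $\mathrm{rk}$. Its dual $\mathsf M^*$ has rank function

$$\mathrm{rk}^*(S)=|S|+\mathrm{rk}(E\setminus S)-\mathrm{rk}(E).$$

The matroid is *almost multilinear* over a field if $\mathrm{rk}$ is a limit of positive multiples of functions $S\mapsto\dim\sum_{i\in S}\mathcal A_i$, where the $\mathcal A_i$ are subspaces over that field. It is *almost entropic* if $\mathrm{rk}$ is a limit of positive multiples of functions $S\mapsto H(D_i:i\in S)$, where the $D_i$ are finite random variables.

*Theorem 3:* From a loopless matroid $\mathsf M$ one can compute a number of users $K$, exponents $\alpha_{ji}\in\{-\infty,0,1,2,\dots\}$, and a rational vector $d$ with the following properties.

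(a) If $\mathsf M$ is almost multilinear over $\mathbb Q$, then $d\in\mathcal D(\alpha,h)$ for almost all $h$.

(b) If $d\in\mathcal D(\alpha,h)$ for some $h$, then $\mathsf M^*$ is almost entropic.

*Theorem 4:* No algorithm with input $(K,\alpha,d)$ answers "yes" whenever $d\in\mathcal D(\alpha,h)$ for almost all $h$, and "no" whenever $d\in\mathcal D(\alpha,h)$ for no $h$.

In particular, one cannot compute from $(K,\alpha)$ a finite system of rational linear inequalities, with or without auxiliary variables, that describes the generic secure GDoF region. So Theorems 1 and 2 have no effective extension to all $K$, even with a gap of $o(\log P)$.

## IV. ACHIEVABLE SCHEME

### A. Some Useful Results

In the lemmas, $Z$ and its variants are standard Gaussian vectors independent of everything else. For a random vector $X\in\mathbb R^n$ of finite power, define

$$\phi(X)=\tfrac1nI(X;X+Z),\qquad \phi(X|U)=\tfrac1nI(X;X+Z\,|\,U).$$

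We write $\mathsf h$ for differential entropy and $\lfloor\cdot\rfloor$ for the coordinatewise floor. The following facts are standard; for (c), see [17].

*Lemma 1:*

(a) If $|\lambda|\ge1$, then $0\le\phi(\lambda X)-\phi(X)\le\log|\lambda|$. The same bounds hold for $\frac1n[I(W;\lambda X+Z)-I(W;X+Z)]$.

(b) Let $T\ge1$, $Y=X+Z$ and $Y'=Y+\sqrt{T^2-1}\,Z'$. For any side information $O$,
$$I(X;Y|Y',O)\le I(X;Y|Y')=n[\phi(X)-\phi(X/T)].$$

(c) For independent $X_i$, the function $S\mapsto\phi(\sum_{i\in S}X_i)$ is monotone and submodular.

(d) If $\mathbb E\|X-Y\|^2\le n\sigma^2$, then $H(\lfloor X\rfloor\,|\,Y)\le\frac n2\log\big(2\pi e(\sigma+1)^2\big)$. Consequently $\phi(X)=\frac1nH(\lfloor X\rfloor)+O(1)$, and adding to $X$ any vector of bounded power changes $\phi(X)$ by $O(1)$.

These statements also hold conditionally on $U$, provided that in (c) the $X_i$ are independent given $U$.

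*Proof:* (a) The lower bounds follow from data processing. The upper bounds follow from $\mathsf h(X+Z/\lambda)\le\mathsf h(X+Z)$ and $\frac1nI(W;X+Z)=\phi(X)-\phi(X|W)$.

(b) The equality follows from the Markov chain $X-Y-Y'$. Conditioning on $O$ cannot increase $\mathsf h(Y|Y')$, and it leaves $\mathsf h(Y|Y',X)$ unchanged.

(c) For independent $X$ and $V$, we have $n[\phi(X+V)-\phi(V)]=I(X;X+V+Z)$. This is nonnegative, and it cannot increase when an independent term is added to $V$.

(d) Let $U_0$ be independent and uniform on $[0,1)^n$. Then
$$H(\lfloor X\rfloor|Y)=\mathsf h(\lfloor X\rfloor+U_0|Y)\le\mathsf h(\lfloor X\rfloor+U_0-Y),$$
and the last vector has power at most $(\sigma+1)^2$. Taking $Y=X+Z$ gives $n\phi(X)\ge H(\lfloor X\rfloor)-O(n)$. The reverse bound follows from $I(X;X+Z\,|\,\lfloor X\rfloor)\le n/2$. For the last claim, apply the first inequality to each of the two vectors, with $Y$ the floor of the other. ∎

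We also use the standard wiretap coding bound, from [2, Theorem 2] for two users and [7, Theorem 2] for $K$ users.

*Lemma 2:* Let $(V_i,X_i)$, $1\le i\le K$, be independent pairs with $\mathbb EX_i^2<1$. Then $\mathcal C(g)$ contains the vector with entries

$$\Big[I(V_i;Y_i)-\max_{j\ne i}I(V_i;Y_j|V_{-i})\Big]^+. \tag{6}$$

### B. Layered Coding Scheme

Fix rates satisfying (4), and let

$$r=\max\{4,\lceil2\kappa+2\rceil\}\le2\kappa+4.$$

Let $\ell$ be one of the six layers, with rate $s_\ell$ and transmit amplitude $A_\ell$ from (3). Put $Q_\ell=\lfloor2^{s_\ell/r}\rfloor$. The data vector $\mathbf a_\ell$ has $r$ independent entries, each uniform on $Q_\ell$ points with unit spacing and zero mean. For the $q$ and $w$ layers, the other transmitter draws an independent jamming vector $\mathbf b_\ell$ with the same law.

Each layer has a direction $\theta_\ell\in[0,1]^r$, chosen below. Write
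$$\langle\mathbf a\rangle_\ell=(A_\ell/Q_\ell)\,\theta_\ell\cdot\mathbf a_\ell,$$
and similarly for other vectors of that layer. Transmitter $i$ sends $X_i$, where

$$\sqrt r\,X_i=\langle\mathbf a\rangle_{p_i}+\langle\mathbf a\rangle_{q_i}+\langle\mathbf a\rangle_{w_i}+\frac{g_{ik}}{g_{ii}}\big(\langle\mathbf b\rangle_{q_k}+\langle\mathbf b\rangle_{w_k}\big). \tag{7}$$

By (3), each of the five terms has variance at most $r/12$, so $\mathbb EX_i^2<1$. We apply Lemma 2 with $V_i=(\mathbf a_{p_i},\mathbf a_{q_i},\mathbf a_{w_i})$. By symmetry it suffices to consider user 1.

*1) Decoding:* We have $\sqrt r\,Y_1=\Lambda+\Xi$, where

$$\Lambda=g_{11}\big(\langle\mathbf a\rangle_{p_1}+\langle\mathbf a\rangle_{q_1}+\langle\mathbf a+\mathbf b/\gamma\rangle_{w_1}\big)+g_{12}\big(\langle\mathbf a+\mathbf b\rangle_{q_2}+\langle\mathbf a+\mathbf b\rangle_{w_2}\big),$$

$$\Xi=g_{12}\langle\mathbf a\rangle_{p_2}+(g_{11}/\gamma)\langle\mathbf b\rangle_{q_1}+\sqrt r\,Z_1.$$

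By (3), $\mathbb E\,\Xi^2\le7r/6$. Since $r\ge4$, Lemma 1(d) gives

$$H(\lfloor\Lambda\rfloor\,|\,Y_1)\le r. \tag{8}$$

The quantity $\Lambda$ is a linear function of the six streams

$$\mathbf D=(\mathbf a_{p_1},\ \mathbf a_{q_1},\ \mathbf a_{w_1},\ \mathbf b_{w_1},\ \mathbf a_{q_2}+\mathbf b_{q_2},\ \mathbf a_{w_2}+\mathbf b_{w_2}).$$

Let $\Delta$ range over the differences of two values of $\mathbf D$, including zero. Its entries are integers. With $Q_c$ the alphabet size of the corresponding layer, they are smaller in absolute value than $Q_c$ in the first four streams and than $2Q_c$ in the last two.

Let $N_1$ be the number of $\Delta$ with $|\Lambda(\Delta)|<1$. At most $N_1$ values of $\mathbf D$ share a value of $\lfloor\Lambda\rfloor$. Hence (8) gives

$$H(\mathbf D|Y_1)\le\log N_1+r. \tag{9}$$

For fixed $\Delta$, $\Lambda(\Delta)$ is a linear form in the entries of the directions $\theta_\ell$. Let $\|\Delta\|$ be the largest absolute value of its coefficients, and let $\nu(T)$ be the number of $\Delta$ with $\|\Delta\|\le T$.

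*Lemma 3:* With $\rho_c=\min\{1,T/\Gamma_c\}$,

$$\nu(T)\le2^{13r}\prod_{c=1}^6\max\{1,2^{s_c}\rho_c^2\}. \tag{10}$$

*Proof:* The count factors over the $r$ coordinates. Put $\beta_c=\max\{1,Q_c\rho_c^{2/r}\}$. Since $Q_c^r\le2^{s_c}$ and $5^4\cdot12<2^{13}$, it suffices to bound the count in one coordinate by $5^4\cdot12\prod_c\beta_c$.

Each of the four streams outside layer $w_1$ has a direction of its own. Its entry has absolute value at most $2Q_c\rho_c$, which leaves at most $1+4Q_c\rho_c\le5\beta_c$ choices.

The two streams of layer $w_1$ share a direction and an alphabet size $Q$. Label them $+$ and $-$ so that $\Gamma_+=|\tilde\gamma|\Gamma_-$. Their entries $(u,v)$ satisfy

$$|u|,|v|<Q,\qquad|u\tilde\gamma+v|\le QT/\Gamma_-. \tag{11}$$

We show that (11) has at most $12\beta_+\beta_-$ integer solutions.

*Case 1: $T\ge\Gamma_-$.* There are at most $2Q=2\beta_-$ choices of $v$. Each leaves at most $1+2Q\rho_+\le3\beta_+$ choices of $u$.

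*Case 2: $T<\Gamma_-$ and the solutions span the plane.* Their convex hull is a centrally symmetric lattice polygon. Its area $a$ satisfies $2\le a\le4Q^2\rho_+$. By Pick's theorem it contains at most $2a+2\le3a$ lattice points. Since $\rho_+\le\rho_-$ and $r\ge4$,
$$3a\le12Q^2\sqrt{\rho_+\rho_-}\le12\beta_+\beta_-.$$

*Case 3: $T<\Gamma_-$ and the solutions lie on a line.* We may assume there is a nonzero solution. The solutions are then the multiples $l(u,v)$, $|l|\le l_0$, of a primitive vector, with $l_0\ge1$. Put $z=2\max\{|u|,|v|\}$. Then $Q\ge2$ and $z\le Q^2$.

By (4), $w_1\le\log G$, so $z^\kappa\le Q^{2\kappa}<Q^r\le G$. The definition (5) therefore gives $|u\tilde\gamma+v|\ge z^{-\kappa}$. From (11),

$$l_0\le2Q\min\{z^{-1},\rho_-z^\kappa\}\le2Q\rho_-^{1/(\kappa+1)}\le2\beta_-.$$

The second step bounds the minimum by a weighted geometric mean, and the third uses $r\ge2\kappa+2$. Hence there are at most $3l_0\le6\beta_-$ solutions. ∎

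We now combine (10) with (4). Suppose some factor of the product in (10) exceeds $1$, and let $\Gamma$ be the largest amplitude of such a stream. That stream has positive rate, so $\Gamma>1$ by (4). Applying (4) at $\Gamma$ shows that the product is at most $\Gamma\min\{1,T/\Gamma\}^2$. If no factor exceeds $1$, the product equals $1$. In both cases,

$$\frac{\nu(T)}T\le2^{13r}\Big(\frac1T+\sum_{c=1}^6\min\Big\{\frac{\Gamma_c}T,\frac T{\Gamma_c}\Big\}\Big). \tag{12}$$

Draw all entries of all directions independently and uniformly from $[0,1]$. Conditioning on all entries except one with the largest coefficient gives $\Pr(|\Lambda(\Delta)|<1)\le\min\{1,2/\|\Delta\|\}$. By (12),

$$\mathbb EN_1\le4\sum_{t\ge0}2^{-t}\nu(2^t)\le4\cdot2^{13r}(2+6\cdot4)=104\cdot2^{13r}.$$

The same bound holds for the count $N_2$ at receiver 2. We can therefore fix directions with $N_1+N_2\le208\cdot2^{13r}\le2^{15r}$. Since $Q_\ell\ge2^{s_\ell/r}/2$, (9) gives

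$$I(V_1;Y_1)\ge H(V_1)-16r\ge R_1-19r. \tag{13}$$

*2) Secrecy Rate Computation:*

*Proof of Theorem 1:* Reveal $V_2$, $\mathbf b_{q_2}$ and $\mathbf b_{w_2}$ to receiver 2. These are independent of $V_1$. Given them, $Y_2$ is a function of the three independent quantities

$$\mathbf a_{q_1}+\mathbf b_{q_1},\qquad\mathbf a_{w_1}+\mathbf b_{w_1},\qquad g_{21}\langle\mathbf a\rangle_{p_1}/\sqrt r+Z_2.$$

Each coordinate of the first two leaks at most $\log(2Q_\ell-1)-\log Q_\ell<1$ bit. The third has signal power at most $1/12$. Hence $I(V_1;Y_2|V_2)\le3r$.

By (13) and Lemma 2, each user loses at most $22r\le44\kappa+88$ bits. ∎

## V. UPPER BOUND ON THE SECRECY CAPACITY REGION

The first lemma says that entropy in the interference uses up the receiver's signal space at every resolution.

*Lemma 4:* Let $(W,S)$ be independent of $V$, and let $T\ge1$. Then

$$\tfrac1nI(W;S+V+Z)\le\tfrac1nI(W;S+TZ)+\log T-[\phi(V)-\phi(V/T)].$$

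*Proof:* Let $Y=S+V+Z$ and $Y'=Y+\sqrt{T^2-1}\,Z'$. Then $I(W;Y)=I(W;Y')+I(W;Y|Y')$. The first term is at most $I(W;S+TZ)$. The second is at most

$$I(S;Y|Y')=I(S,V;Y|Y')-I(V;Y|Y',S).$$

By Lemma 1(a) and (b), this is at most $n\log T-n[\phi(V)-\phi(V/T)]$. ∎

The second lemma says that a hidden message must be matched by jamming entropy, and that jamming above the amplitude of the signal does not count.

*Lemma 5:* Let $(W,S)$ be independent of $(U,V)$, and let $\mathbb E\|S\|^2\le nT^2$ with $T\ge1$. Then

$$\tfrac1nI(W;S+Z)\le\tfrac1nI(W;S+V+Z|U)+\phi(V|U)-\phi(V/T\,|U)+\tfrac12\log6.$$

*Proof:* Let $Y=S+V+Z$, $V'=V+Z'$ and $V''=V'+\sqrt{T^2-1}\,Z''$. Since $Y-V'=S+Z-Z'$,

$$\begin{aligned}I(W;S+\sqrt2Z)&\le I(W;Y|U)+I(W;V'|Y,U)\\&\le I(W;Y|U)+I(V;V'|Y,U)\\&=I(W;Y|U)+I(V;V''|Y,U)+I(V;V'|V'',Y,U).\end{aligned}$$

The vector $V''-Y$ has power at most $2T^2+1$. So the middle term is at most $\mathsf h(V''-Y)-\mathsf h(TZ)\le\frac n2\log3$. By Lemma 1(b), the last term is at most $n[\phi(V|U)-\phi(V/T|U)]$. By Lemma 1(a), replacing $\sqrt2Z$ with $Z$ on the left adds at most $n/2$. ∎

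*Proof of Theorem 2:* Take a reliable and secure sequence of codes with large $n$. Let $X_i$ denote the transmitted vector, and let $R_i=H(W_i)/n$. For $A>0$ define

$$M_i(A)=\tfrac1nI(W_i;X_i+AZ),\qquad J_i(A)=\phi(X_i/A\,|\,W_i).$$

Both functions are nonnegative and nonincreasing, and $M_i\le R_i$. Their sum is $\phi(X_i/A)$, which is at most $1/2$ for $A\ge1$.

Fano's inequality and Lemma 4 give, for all $T\ge1$,

$$\Big[R_1-M_1\Big(\tfrac T{|g_{11}|}\Big)\Big]+\Big[M_2\Big(\tfrac1{|g_{12}|}\Big)-M_2\Big(\tfrac T{|g_{12}|}\Big)\Big]+\Big[J_2\Big(\tfrac1{|g_{12}|}\Big)-J_2\Big(\tfrac T{|g_{12}|}\Big)\Big]\le\log T+0.1. \tag{14}$$

Each of the three brackets is nonnegative.

Next, $I(W_1;Y_2|W_2)\le I(W_1;Y_2)+H(W_2|Y_2)=o(n)$. For $\sigma\ge1$, apply Lemma 5 with $S=g_{21}X_1/\sigma$, $V=g_{22}X_2/\sigma$, $U=W_2$ and $T=\max\{1,|g_{21}|/\sigma\}$. Here $S+V+Z$ is a degraded version of $Y_2$. Since $\frac12\log6<1.3$,

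$$M_1\Big(\frac\sigma{|g_{21}|}\Big)\le J_2\Big(\frac\sigma{|g_{22}|}\Big)-J_2\Big(\frac{\max\{\sigma,|g_{21}|\}}{|g_{22}|}\Big)+1.3. \tag{15}$$

Inequalities (14) and (15) also hold with the users exchanged.

We now read layer rates off the code. Let $\bar A_i^x=\max\{A_i^x,A_i^p\}$ for $x\in\{p,q,w\}$, so that $\bar A_i^p\le\bar A_i^q\le\bar A_i^w\le1$. Define

$$p_i=R_i-M_i(\bar A_i^p),\qquad q_i=M_i(\bar A_i^p)-M_i(\bar A_i^q),\qquad w_i=M_i(\bar A_i^q)-M_i(\bar A_i^w).$$

These rates are nonnegative, and every layer of positive rate has $\bar A_i^x=A_i^x$.

With $\sigma=\max\{1,|g_{22}|\}$, we have $\bar A_1^w=\min\{1,\sigma/|g_{21}|\}$. If this equals $1$, then $M_1(\bar A_1^w)\le1/2$. Otherwise (15) gives $M_1(\bar A_1^w)\le1.8$. Thus, for both users,

$$p_i+q_i+w_i\ge R_i-1.8. \tag{16}$$

Fix $T\ge1$. We bound the rates of the streams at receiver 1 with amplitude at most $T$, in three groups.

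*Own layers.* Those of positive rate have $\bar A_1^x\le T/|g_{11}|$. By telescoping, their total is at most the first bracket of (14).

*Layers $q_2$ and $w_2$.* In the same way, their total is at most $[M_2(A_2^p)-M_2(T/|g_{12}|)]^+$. Since $M_2(A_2^p)\le M_2(1/|g_{12}|)+1/2$, this is at most the second bracket plus $0.5$.

*Jamming for $w_1$.* Suppose that $w_1>0$ and that this stream has amplitude at most $T$. The amplitude condition reads $\min\{1,|g_{21}/g_{22}|\}\le T/|g_{12}|$. It implies

$$J_2(T/|g_{12}|)\le J_2(|g_{21}/g_{22}|)+1/2.$$

From $w_1>0$ we get $\bar A_1^q<\bar A_1^w\le1$, so $A_1^p<1$ and $A_1^q<A_1^w$. By (3), $\bar A_1^q=\sigma/|g_{21}|$ with $\sigma=\max\{1,|g_{22}/g_{12}|\}<|g_{21}|$. Now (15) yields

$$w_1\le M_1(\bar A_1^q)\le J_2(1/|g_{12}|)-J_2(|g_{21}/g_{22}|)+1.3.$$

This is at most the third bracket plus $1.8$.

Adding the three groups and using (14), we find that (4) holds with $\log T+2.4$ on the right. The same is true at receiver 2. Replace each layer rate $s$ with $(s-2.4)^+$. Every sum in (4) then either vanishes or drops by at least $2.4$, so (4) holds.

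By (16), each user has lost at most $1.8+3\cdot2.4=9$ bits. The theorem follows because $\mathcal R(g)$ is closed and is preserved when rates are lowered. ∎

## VI. THE $K$-USER CHANNEL

### A. Construction of the Network

Let $f(S)=\mathrm{rk}(S)/\mathrm{rk}(E)$. Form a list $S_1,\dots,S_N$ that begins with the $N_0$ bases of $\mathsf M$ and continues with all nonempty subsets of $E$. Put $L=mN$.

There are $m+2$ *helpers*, with signals $X_{\rm ref},X_{\rm bus},X_1,\dots,X_m$. A helper is a user with demand zero whose receiver has no incoming link.

We call the amplitude range from $B^{-t}$ to $B^{-(t-1)}$ *slot* $t$. Each slot of each helper has a label, which is a subset of $E$. For $1\le i\le m$ and $1\le b\le N$:

- slot $(i-1)N+1$ of $X_{\rm ref}$ has label $\{i\}$;
- slot $(i-1)N+b$ of $X_{\rm bus}$ has label $\{i\}$;
- slot $b$ of $X_i$ has label $\{i\}$ if $i\in S_b$.

All other labels are empty.

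A *form* is a sum $\Phi=\sum_kh_kB^{-\delta_k}X_{(k)}$ of distinct helper signals, with integers $\delta_k\ge0$. Its label at slot $t$ is the union of the labels of the $X_{(k)}$ at slots $t-\delta_k$. Let $\pi_\Phi(t)$ be the value of $f$ on this label, and let $\Pi_\Phi(t)=\sum_{s\le t}\pi_\Phi(s)$.

A *test* $(\Phi,t,t')$, with $0\le t\le t'$, adds two new users, a *probe* and a *monitor*. Their receivers observe

$$Y_{\rm pr}=hB^tX_{\rm pr}+Z,\qquad Y_{\rm mon}=B^{t'}(\Phi+h'X_{\rm pr})+h''B^{t'-t}X_{\rm mon}+Z'. \tag{17}$$

Their transmitters reach no other receiver. Their demands are

$$d_{\rm pr}=\Pi_\Phi(t),\qquad d_{\rm mon}=t'-t-\Pi_\Phi(t')+\Pi_\Phi(t). \tag{18}$$

Every link has its own coefficient. Omitting the coefficients from the notation, we use the following tests.

- **T1:** $(X,t,t)$ and $(X,0,t)$, for every helper $X$ and $1\le t\le L$.
- **T2:** $(X_{\rm bus}+B^{-(b-1)}X_{\rm ref},0,L)$ for every $b$, and $(X_{\rm bus}+B^{-(i-1)N}X_i,0,L)$ for every $i$.
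- **T3:** $(X_1+\dots+X_m,N_0,N)$.

This defines $K$, $\alpha$ and $d$. Every form in T2 has the same labels as $X_{\rm bus}$. The form in T3 has label $S_b$ at slot $b$.

### B. Achievability

*Proof of Theorem 3(a):* Choose subspaces $\mathcal A_1,\dots,\mathcal A_m$ spanning $\mathbb Q^D$ such that $\dim\mathcal A_S/D$ is as close to $f(S)$ as we wish, where $\mathcal A_S=\sum_{i\in S}\mathcal A_i$. Fix an integer basis of each $\mathcal A_i$.

We use monomial directions as in [14]. Let $e$ be the number of links leaving helpers. Let $\mathcal M$ and $\mathcal M^+$ be the sets of monomials in their coefficients with all exponents at most $J-1$ and at most $J$, respectively.

Let $\theta=(1,\theta_2,\dots,\theta_D)$. The $D'=D(J+1)^e$ products $\mu\theta_l$, $\mu\in\mathcal M^+$, are distinct monomials in $(h,\theta)$, and one of them is $1$. The Kleinbock–Margulis theorem [23] states that nondegenerate manifolds are extremal. It implies the following for almost every $(h,\theta)$:

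$$\text{every nontrivial integer combination of the }\mu\theta_l\text{ with coefficients }O(Q)\text{ has size }\Omega(Q^{-D'}). \tag{19}$$

By Fubini's theorem, almost every $h$ admits such a $\theta$ for each pair $(D,J)$. Fix such an $h$.

Put $Q=\lfloor B^{1/(D'+2)}\rfloor$. Each helper sends

$$X=\frac\eta Q\sum_{s\ge1}B^{-(s-1)}\sum_{\mu\in\mathcal M}\mu\;\theta\cdot z_{s,\mu}.$$

If slot $s$ has empty label, then $z_{s,\mu}=0$. If its label is $\{i\}$, then $z_{s,\mu}$ is a combination of the basis of $\mathcal A_i$ with coefficients uniform on $\{1,\dots,Q\}$. All these coefficients are independent. The constant $\eta>0$ is small enough that the helpers, and the probes defined below, have power less than $1$.

Every form can now be written as

$$\Phi=\frac\eta Q\sum_{s\ge1}B^{-(s-1)}\sum_{\mu\in\mathcal M^+}\mu\;\theta\cdot y_{s,\mu},\qquad y_{s,\mu}=\sum_kz^{(k)}_{s-\delta_k,\;\mu/h_k},$$

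where terms with indices out of range are zero. The $y_{s,\mu}$ are independent, because each $z$ occurs in only one of them. Let $y_s=(y_{s,\mu})_\mu$, and let $S$ be the label of slot $s$ of $\Phi$. Then

$$(J-1)^e\dim\mathcal A_S\,\log Q\le H(y_s)\le(J+1)^e\dim\mathcal A_S\,\log Q+O(1). \tag{20}$$

The upper bound holds because $y_{s,\mu}$ is an integer point of $\mathcal A_S$ of norm $O(Q)$. For the same reason, it also holds for the sum of $y_s$ and an independent copy.

For the lower bound, take $\mu$ with all exponents between $1$ and $J-1$. The basis vectors contributing to $y_{s,\mu}$ then span $\mathcal A_S$. Select a basis of $\mathcal A_S$ among them and condition on the coefficients of the rest.

Fix $\varepsilon>0$, and write $\approx$ for equality up to $\varepsilon\log B$ for large $B$. If the subspaces approximate $f$ well enough and $J$ is large, (20) gives $H(y_1,\dots,y_t)\approx\Pi_\Phi(t)\log B$ for all our forms and all $t\le L$. This remains true when independent copies are added to some of the $y_s$.

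Let $\Phi_{\le t}$ be the part of $\Phi$ with $s\le t$. Suppose two values of $(y_1,\dots,y_t)$ first differ at slot $s$. By (19), the corresponding values of $\Phi_{\le t}$ differ by at least

$$B^{-(s-1)}\big(\Omega(Q^{-D'-1})-O(1/B)\big)\ge B^{-s}\big(\Omega(Q)-O(1)\big).$$

So for large $B$, the integer $\lfloor B^t\Phi_{\le t}\rfloor$ determines $y_1,\dots,y_t$. Also, $B^t(\Phi-\Phi_{\le t})$ is bounded. By Lemma 1(d), both $\phi(B^t\Phi)$ and $\phi(B^t\Phi_{\le t})$ equal $H(y_1,\dots,y_t)+O(1)$.

In the test $(\Phi,t,t')$, let $h'X_{\rm pr}$ be an independent copy of $\Phi_{\le t}$, with digits $y'_s$. Let $X_{\rm mon}\sim\mathcal N(0,1/2)$. Apply Lemma 2 with $V=X$ for probes and monitors, and with $V$ constant for helpers.

The probe has $I(X_{\rm pr};Y_{\rm pr})\approx\Pi_\Phi(t)\log B$. It can leak only to its own monitor. Revealing the $y_s$ with $s>t$ bounds this leakage by

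$$\sum_{s\le t}\big[H(y_s+y'_s)-H(y_s)\big]\le2\varepsilon\log B.$$

The monitor leaks nothing, since no other receiver hears it. Because $X_{\rm mon}$ is Gaussian,

$$\mathsf h(Y_{\rm mon})\ge\mathsf h(B^{t'}\Phi+h''B^{t'-t}X_{\rm mon})=(t'-t)\log B+\phi(B^t\Phi)+O(1).$$

On the other hand,

$$\mathsf h(Y_{\rm mon}|X_{\rm mon})\le\sum_{s\le t}H(y_s+y'_s)+\sum_{t<s\le t'}H(y_s)+O(1)\approx\Pi_\Phi(t')\log B.$$

Thus all demands (18) are met to within $O(\varepsilon)$. Since $\mathcal D(\alpha,h)$ is closed, it contains $d$. ∎

### C. Converse

Suppose $d\in\mathcal D(\alpha,h)$. Along a sequence $B\to\infty$, choose codes with rates $(d+o(1))\log B$. Take their lengths $n$ so large that the leakage and the Fano terms are below one bit per channel use.

The power constraints bound all normalized quantities below. We take all limits along one fixed nonprincipal ultrafilter on the sequence. For a form $\Phi$ in the transmitted vectors, let

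$$F_\Phi(t)=\lim\ \phi(B^t\Phi)/\log B.$$

Then $F_\Phi(t)=0$ for $t\le0$, and $0\le F_\Phi(t)-F_\Phi(t-1)\le1$ by Lemma 1(a).

*Lemma 6:* Every test $(\Phi,t,t')$ satisfies

$$F_\Phi(t)\ge\Pi_\Phi(t),\qquad F_\Phi(t')-F_\Phi(t)\le\Pi_\Phi(t')-\Pi_\Phi(t).$$

*Proof:* Scaling $Y_{\rm mon}$ and adding noise produces $S+V+Z$ with $S=h'B^tX_{\rm pr}$ and $V=B^t\Phi+h''X_{\rm mon}$. By Lemmas 1 and 5, the rate of the probe is at most $\phi(B^t\Phi)+O(1)$. This proves the first claim.

For the second, remove the independent term in $X_{\rm pr}$ from $Y_{\rm mon}$, which can only help the monitor. Lemma 4 with $V=B^{t'}\Phi$ and $T=B^{t'-t}$ gives $d_{\rm mon}\le t'-t-F_\Phi(t')+F_\Phi(t)$. ∎

We next isolate a single slot by conditioning on the coarser ones, in the spirit of the component measures of [18]. For a helper $X$, an integer $t$ and a constant $c\ne0$, the *piece* $cX[t]$ consists of the signal $cB^tX$ and the side information $B^{t-1}X+Z$.

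Given finitely many pieces $\xi_1,\xi_2,\dots$, realize them independently of one another. Let $O$ be all their side information, and define

$$\psi(\xi_1,\xi_2,\dots)=\lim\ \phi(\text{sum of their signals}\mid O)/\log B.$$

By Lemma 1(c), $\psi$ is monotone and submodular. We call it the rank. By Lemma 1(a), it is unchanged when all the pieces are multiplied by a common nonzero constant.

*Lemma 7:* For $\Phi=\sum_kh_kB^{-\delta_k}X_{(k)}$,

$$F_\Phi(t)-\sum_kF_{X_{(k)}}(t-\delta_k-1)\ \le\ \psi\big((h_kX_{(k)}[t-\delta_k])_k\big)\ \le\ F_\Phi(t)-F_\Phi(t-1). \tag{21}$$

*Proof:* Distinct helpers are independent, so we may realize these pieces with the transmitted vectors themselves. Their signals then sum to $B^t\Phi$.

Let $Y=B^t\Phi+Z$. The left inequality follows from
$$I(\Phi;Y)\le I\big((X_{(k)})_k;O\big)+I(\Phi;Y|O).$$

For the right inequality, let $Y'=Y+\sqrt{B^2-1}\,Z'$. Then
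$$I(\Phi;Y|O)=I(\Phi;Y'|O)+I(\Phi;Y|Y',O).$$
The first term is at most a constant times $n$, because the side information determines $B^{t-1}\Phi$ up to an error of bounded power. By Lemma 1(b), the second is at most $n[\phi(B^t\Phi)-\phi(B^{t-1}\Phi)]$. ∎

*Proof of Theorem 3(b):* We use the three families of tests in turn.

*Step 1: single pieces.* By T1 and Lemma 6, $F_X(t)=\Pi_X(t)$ for every helper $X$ and all $t\le L$. By (21), $\psi(X[t])=\pi_X(t)$.

*Step 2: identifying pieces.* Let $\Phi$ be a form in T2. By monotonicity and (21), for $1\le t\le L$,

$$\pi_{X_{\rm bus}}(t)\le\psi(\text{the two pieces of }\Phi\text{ at slot }t)\le F_\Phi(t)-F_\Phi(t-1).$$

By Lemma 6, the right sides sum to at most $\Pi_{X_{\rm bus}}(L)$. Hence all these inequalities are equalities.

Call two pieces *parallel*, written $\xi\sim\xi'$, if $\psi(\xi)=\psi(\xi')=\psi(\xi,\xi')$. By submodularity, one can replace the other in any set without changing its rank. In particular, parallelism is transitive. It is also preserved by common scaling.

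The equalities just proved give

$$\lambda_bX_{\rm ref}[(i-1)N+1]\ \sim\ X_{\rm bus}[(i-1)N+b]\ \sim\ \omega_iX_i[b]\qquad(i\in S_b).$$

Here $\lambda_b$ and $\omega_i$ are the ratios of the two helper coefficients in the respective tests. The point of the construction is that $\lambda_b$ does not depend on $i$, and $\omega_i$ does not depend on $b$.

Let $c_i$ be the coefficient of $X_i$ in T3, and define

$$\xi_i=(c_i/\omega_i)\,X_{\rm ref}[(i-1)N+1],\qquad\hat f(S)=\psi(\xi_i:i\in S).$$

Then $c_iX_i[b]\sim\lambda_b\xi_i$ for $i\in S_b$, while $c_iX_i[b]$ has rank zero for $i\notin S_b$. Removing the common factor $\lambda_b$, we obtain

$$\psi(c_iX_i[b]:i\in E)=\hat f(S_b). \tag{22}$$

*Step 3: $\hat f=f$.* Let $\Phi$ be the form in T3. Lemma 6 gives $F_\Phi(N_0)\ge N_0$. The increments of $F_\Phi$ are at most $1$, so $F_\Phi(b)=b$ for all $b\le N_0$. For these $b$ we also have $\sum_iF_{X_i}(b-1)=b-1$, since the preceding sets in the list are bases. By (21) and (22), $\hat f\ge1$ on every basis.

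Each singleton has $\hat f(\{i\})=1/\mathrm{rk}(E)$. Subadditivity then gives $\hat f\ge f$ on subsets of bases, and monotonicity gives $\hat f\ge f$ on all sets.

Conversely, (21), (22) and Lemma 6 give

$$\sum_{b>N_0}\hat f(S_b)\le F_\Phi(N)-F_\Phi(N_0)\le\sum_{b>N_0}f(S_b).$$

These sums run over all nonempty subsets of $E$. Hence $\hat f=f$.

*Step 4: from sums to joint entropies.* Let $D_i$ be the floor of the signal of $\xi_i$, and let $O$ be the side information of $\xi_1,\dots,\xi_m$. By Lemma 1(d),
$$H\Big(\sum_{i\in S}D_i\,\Big|\,O\Big)=(f(S)+o(1))\,n\log B.$$
The $D_i$ are independent given $O$. Therefore

$$\begin{aligned}H\Big((D_i)_{i\in S}\,\Big|\,\sum_{i\in E}D_i,\,O\Big)&=\sum_{i\in S}H(D_i|O)+H\Big(\sum_{i\notin S}D_i\Big|O\Big)-H\Big(\sum_{i\in E}D_i\Big|O\Big)\\&=\Big(\frac{\mathrm{rk}^*(S)}{\mathrm{rk}(E)}+o(1)\Big)\,n\log B.\end{aligned}$$

As a function of $S$, the left side is an average of entropy functions of discrete variables with finite entropy. Each of these is a limit of entropy functions of finite random variables. The closure of the set of entropy functions is a convex cone [24], so it contains $\mathrm{rk}^*$. ∎

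### D. Undecidability

We use the following result. Its first part is from the treatment of almost multilinear matroids in [21]. Its second part is from the proof of the main theorem of [22].

*Theorem 5 ([21], [22]):* There is a finitely presented group with undecidable word problem, and an algorithm that maps each word to a finite list of matroids, such that:

1. if the word is nontrivial, some listed matroid is almost multilinear over a field of characteristic zero;
2. if the word is trivial, no listed matroid is almost entropic.

These matroids are partial Dowling geometries. Every element lies in a three-element circuit, so neither they nor their duals have loops.

*Proof of Theorem 4:* We first check that in case 1 the dual matroid is almost multilinear over $\mathbb Q$.

Prescribing the dimensions of sums of subspaces imposes finitely many polynomial equations and inequations with integer coefficients. If these have a solution in characteristic zero, the Nullstellensatz gives one over a number field. Restriction of scalars then gives subspaces over $\mathbb Q$, with all dimensions multiplied by the degree of the field.

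Given such subspaces $\mathcal A_i$, let $\mathcal K$ be the kernel of the sum map $\bigoplus_i\mathcal A_i\to\mathcal A_E$. Let $\mathcal A_i'$ be the space of linear functionals on $\mathcal K$ that depend only on the $i$th component. The dimension of $\mathcal A'_S$ is the rank of the projection of $\mathcal K$ onto the components in $S$, so

$$\dim\mathcal A'_S=\sum_{i\in S}\dim\mathcal A_i+\dim\mathcal A_{E\setminus S}-\dim\mathcal A_E.$$

Thus the $\mathcal A'_i$ approximate the dual matroid.

Now apply Theorem 3 to the dual of each listed matroid. If the word is nontrivial, one of the resulting instances is achievable for almost all $h$. If it is trivial, none is achievable for any $h$.

Suppose an algorithm as in Theorem 4 exists, and run it on all these instances in parallel. For a nontrivial word, some run answers "yes". For a trivial word, all runs answer "no". This decides the word problem, a contradiction. ∎

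## VII. CONCLUSION

For the two-user Gaussian interference channel with confidential messages, three layers per user with aligned jamming achieve the whole secrecy capacity region to within a gap set by the cross ratio of the gains. For almost all channels, this gap does not grow with the powers. For an arbitrary number of users, the reliability and secrecy constraints together can express the representability of a matroid. As a result, the secure GDoF region is undecidable even for generic coefficients.

The number of users in our reduction grows with the input. Theorem 4 therefore does not exclude a formula for a particular $K$, such as $K=3$, nor an algorithm that approximates the secure GDoF region to a given accuracy. For two users, Corollary 2 leaves open only the case where the cross ratio is a fixed rational number.
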